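# Tight Communication Bounds for Integer Matrix Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players hold $n\times n$ matrices $X$ and $Y$ of $k$-bit integers and want to know whether $X+Y$ is singular. We prove that the randomised and quantum communication complexities of this problem are $\Theta(n^2\log(k+\log n))$ for every $k\ge\log\log n$. Thus a recent protocol of Wang is optimal wherever it improves on sending the whole input. This was previously known only for $k\ge n\log n$. For Boolean inputs we obtain the lower bound $\Omega(n^2/\log\log n)$, and for one-way randomised protocols we obtain tight bounds for all $k$.

## 1 Introduction

Alice holds $X$ and Bob holds $Y$, both in $\{0,\dots,2^k-1\}^{n\times n}$. How much must they communicate to decide whether
$$\det(X+Y)=0\,?$$
Call this problem $\mathrm{Sing}_{n,k}$. Chu and Schnitger [CS91] showed that its deterministic complexity is $\Theta(n^2k)$. They also recorded a randomised protocol of cost $O(n^2\log(nk))$, due to Leighton, in which Alice sends $X$ modulo a random prime. Over finite fields the randomised complexity is known [SW12, LSWW14, SS24]. Over the integers it has been much harder to determine.

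The best bounds are due to Wang [Wan26]. He gave a randomised protocol of cost $O(n^2\log(k+\log n))$, and a quantum lower bound of $\Omega(\min\{n^{3/2}\sqrt{k\log n},\,n^2\log(nk)\})$. These match when $k\ge n\log n$, but for short entries they differ by a factor of about $\sqrt n$. He asked whether his upper bound is tight for short entries, and whether the randomised and quantum complexities agree there. We answer both questions for $k\ge\log\log n$, which covers every case where his protocol beats the trivial cost $n^2k$. Throughout, $n$ exceeds an absolute constant.

**Theorem 1.** *For every $k\ge\log\log n$, the bounded-error communication complexity of $\mathrm{Sing}_{n,k}$ is $\Omega(n^2\log(k+\log n))$. This holds even for quantum protocols with shared entanglement, and under the promise that $X+Y$ has rank at least $n-1$.*

For shorter entries we fall short of the trivial upper bound, by a factor of $O((\log\log n)/k)$.

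**Corollary 2.** *For $1\le k\le\log\log n$, the same complexity is $\Omega(n^2k^2/\log\log n)$.*

| Entry length $k$ | Lower bound [Wan26] | Lower bound, this paper | Upper bound |
|---|---|---|---|
| $1$ | $n^{3/2}\sqrt{\log n}$ | $n^2/\log\log n$ | $n^2$ |
| $\log\log n$ | $n^{3/2}\sqrt{\log n\log\log n}$ | $n^2\log\log n$ | $n^2\log\log n$ |
| $\log n$ | $n^{3/2}\log n$ | $n^2\log\log n$ | $n^2\log\log n$ |
| $\sqrt n$ | $n^{7/4}\sqrt{\log n}$ | $n^2\log n$ | $n^2\log n$ |

**Table 1:** Randomised and quantum complexity of $\mathrm{Sing}_{n,k}$, up to constant factors.

**Techniques.** We start from the lower bound of Göös, Harms, Richter, and Sofronova [GHRS26] for Point–Line Incidence. They perturb a true equation by a highly divisible number $d$. The circle method then splits any cheap test into a periodic part, which cannot see $d$, and a negligible part.

For singularity, the remainder is negligible only if we allow periods that are exponentially large in $n$. No affordable $d$ is divisible by all of these. We handle the large prime factors of the periods by planting a second, modular kernel of varying dimension. The periodic part turns out to be a low-degree polynomial in the size of that kernel. Since acceptance probabilities stay bounded, its coefficients at large primes must be small.

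Several ingredients have precedents. Polynomials in the size of a hidden subgroup appear in [KNP05], and related dual witnesses are used for finite-field rank in [SS24]. Our planted kernels come from the moment method for random cokernels [Woo19]. Wang's lower bound, whose witness is different, also uses a highly divisible dilation and a digit encoding of long entries.

### 1.1 Consequences for One-Way Protocols and Streaming

Wang's protocol uses many rounds, whereas Leighton's uses one message. A direct application of the idea from [GHRS26] shows that the interaction is needed.

**Theorem 3.** *For every $k\ge1$, the one-way public-coin randomised complexity of $\mathrm{Sing}_{n,k}$ is $\Theta(n^2\min\{k,\log(nk)\})$.*

Clarkson and Woodruff [CW09] decide in one streaming pass whether a matrix of $O(\log n)$-bit integers has rank at least $r$. They use $O(r^2\log n)$ bits and prove a lower bound of $\Omega(r^2)$. Theorem 3, applied to an $r\times r$ block, gives $\Omega(r^2\log r)$, which closes the gap for $r=n^{\Omega(1)}$.

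Our bounds also hold when each player owns half of the columns, as that model is equivalent to ours [Wan26, §2.1].

### 1.2 The Remaining Gap

Our proof needs entries of magnitude $(\log n)^{\Theta(1)}$, mainly because of the logarithm in the reverse Minkowski theorem (Theorem 8). So the following question from [Wan26] is still open.

**Open Problem 4.** Does $\mathrm{Sing}_{n,1}$ require $\Omega(n^2)$ communication?

## 2 Proof Overview

It suffices to prove Theorem 1 for matrices of order $O(n)$. Our hard matrices have rows indexed by $0,\dots,n$ and take the form
$$(v\mid N),\qquad N=\begin{pmatrix}u\\ M\end{pmatrix},\qquad v=Nb+w\mathbf e_0 .$$
Here $M$ is an $n\times n$ matrix with short entries, $u$ is a row with long entries, $b\in\mathbb Z^n$, and $w\in\mathbb Z$. The determinant is $w\det M$. We show that a cheap protocol cannot tell $w=0$ from a random nonzero multiple of $d$. Section 4.1 converts these matrices into $k$-bit matrices of order $O(n)$.

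### 2.1 Notation

Logarithms are in base 2. We write $\mathbb T=\mathbb R/\mathbb Z$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. The exponent of a prime $p$ in $m$ is $\nu_p(m)$. For a distribution $\lambda$ on $\mathbb Z^j$, put $\hat\lambda(\theta)=\mathbb E_{x\sim\lambda}e(\theta\cdot x)$. For a finitely supported $F$ on $\mathbb Z^j$, let $\|F\|_A$ be the $L^1(\mathbb T^j)$-norm of its Fourier transform. The letter $C$ denotes an absolute constant that may change between occurrences.

Assume $k\ge\log\log n$, and set
$$\ell=\lceil\log n\rceil,\qquad P=\lfloor(k+\log n)^{1/4}\rfloor,\qquad H=P^{30},\qquad L=\lfloor P^{n/200000}\rfloor,$$
$$Q=L^4,\qquad B=Q^{500},\qquad d=\prod_{p\le P}p^{\lfloor\log_pQ\rfloor},\qquad W=dB^2 .$$
Then $P\to\infty$, $\ell=O(P^4)$, $\log P=O(k)$, $B^{100}\le P^n$, and $d\le Q^P$. Each of $n$, $H$, $C^n$ is $L^{o(1)}$. All estimates are uniform in $k$.

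For $0<\delta\le1/4$, let $\gamma_\delta$ be the distribution on $\mathbb Z$ proportional to $\big(\sin(\pi\delta x/\ell)/(\pi\delta x/\ell)\big)^{2\ell}$. It has two properties.

- **(B1)** $0\le\hat\gamma_\delta(\theta)\le\exp(-\|\theta\|^2/4\delta^2)$, and $\hat\gamma_\delta(\theta)=0$ when $\|\theta\|\ge\delta$. In particular, every atom has mass at most $2\delta$.
- **(B2)** For $x\sim\gamma_\delta$, we have $\mathbb P[|x|>\ell/\delta]\le n^{-3}$ and $\mathbb E|x|=O(\ell/\delta)$.

Indeed, by Poisson summation, $\hat\gamma_\delta$ is a normalised $2\ell$-fold convolution of the indicator of $[-\delta/2\ell,\delta/2\ell]$. For $0<\theta<\delta$ and $j=\lceil\delta/\theta\rceil$, we have $1=1-\hat\gamma_\delta(j\theta)\le j^2(1-\hat\gamma_\delta(\theta))$, which gives (B1). For (B2), the normalising sum is $\Omega(\sqrt\ell/\delta)$, and the weight of $x$ is at most $(\ell/\pi\delta|x|)^{2\ell}$.

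### 2.2 Input Distributions

From now on $\delta=1/(4H)$ and $\gamma=\gamma_\delta$. The entries of $M$ are independent samples from $\gamma$.

The entries of $u$ should have size about $W$. When $k$ is small we cannot afford $n$ arbitrary numbers of that size, so we generate them from shorter seeds. Put
$$(h,\delta_0)=\begin{cases}(0,\ 1/W)&\text{if }k\ge\log n,\\ (\ell,\ 1/(4B))&\text{otherwise,}\end{cases}\qquad R=\lceil L^{4/\ell}\rceil .$$
Let $\lambda$ be the product of $\gamma_{\delta_0}$ and $h$ copies of the uniform distribution on $[R]$. Draw $U=(U_1,\dots,U_n)$ from $\lambda^n$ and set $u_j=c\cdot U_j$, where $c$ is given by the next lemma (proved in §3.7). Define
$$\varepsilon_0=\frac1{WB^{1/4}},\qquad \mathfrak M=\{t\in\mathbb T:\ \|jt\|\le\varepsilon_0\text{ for some }j\in[L]\}.$$

**Lemma 5 (Row Lemma).** *There is $c=(1,c_1,\dots,c_h)$ with $c_i\in[W]$ such that, for all $t\notin\mathfrak M$ and $\vartheta\in\mathbb T^{1+h}$,*
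$$\mathbb E_{x\in[B]}\,|\hat\lambda(\vartheta+xtc)|\le C/L .$$

For an integer $q\ge0$, let $\mathcal D_q$ be the law of the *instance* $(v,U,M)$, where
$$v=Nb+w\mathbf e_0,\qquad b\text{ is uniform in }[B]^n,\qquad w=qd\cdot(\text{a uniform element of }[B]).$$
Let $\mathcal B$ be the box of integer instances satisfying
$$|M_{ij}|\le4H\ell,\quad |U_{j0}|\le\ell/\delta_0,\quad |U_{ji}|\le R,\quad |v_0|\le WB^2,\quad |v_i|\le4H\ell^2B\sqrt n\qquad(i\ge1).$$
By (B2) and Hoeffding's inequality, $\mathcal D_0$ and $\mathcal D_1$ give $\mathcal B$ probability $1-o(1)$. Also $\mathbb E|u_j|\le WL$ and $\mathbb E|M_{ij}|\le L$.

### 2.3 Technical Lemmas

Theorem 1 follows from the next lemma, as shown in §4.2.

**Lemma 6 (Shift Lemma).** *Let $F$ be a $[0,1]$-valued function on instances, supported in the dilated box $3\mathcal B$, with $\|F\|_A\le L^{n/5}$. Then $|\mathbb E_{\mathcal D_0}F-\mathbb E_{\mathcal D_1}F|=o(1)$.*

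Fix such an $F$ until the end of Section 3. For a finite abelian group $G$, call $\pi\in G^n$ *good* if every nonzero character $\chi\colon G\to\mathbb T$ has $\|\chi(\pi_j)\|\ge2\delta$ for some $j\le n/2$. Goodness passes to quotients of $G$. By (B1),
$$\text{if }\pi\text{ is good, then }N\pi\text{ is uniform in }G^{n+1}.\tag{1}$$

Call a positive integer *rough* if it has no prime factor $p\le P$. For rough $m$, put
$$G_m=\bigoplus_p(\mathbb Z/p)^{\nu_p(m)},\qquad s(m)=\prod_pp^{\nu_p(m)^2/2}.$$
Draw an instance from $\mathcal D_q$ and an independent uniform $\pi\in G_m^n$, and define
$$a(q,m)=\mathbb E\big[\mathbf 1_{\pi\text{ good}}\cdot m^{n+1}\mathbf 1_{N\pi=0}\cdot F(v,U,M)\big].$$
This averages $F$ over instances with the extra kernel $\pi$ planted. By (1), $a(q,m)\in[0,1]$. Moreover $a(q,1)=\mathbb E_{\mathcal D_q}F$.

**Lemma 7 (Decomposition Lemma).** *We can write $a=a_{\rm str}+a_{\rm psd}$ so that the following hold.*

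- **(D1)** *There are functions $f_\Gamma$, indexed by the abelian groups $\Gamma$ of order at most $Q$, with*
$$a_{\rm str}(q,m)=\sum_\Gamma f_\Gamma\big(\gcd(qd,|\Gamma|)\big)\cdot|\mathrm{Hom}(G_m,\Gamma)| .$$
- **(D2)** *$|a_{\rm psd}(q,m)|\le Q^{-51}s(m)$ whenever $q\le Q^2$ and $m\le Q^{13}$.*

### 2.4 Proof of Shift Lemma

**Telescoping.** Let $\mathcal Q$ be the set of rough integers whose nonzero prime exponents are all powers of two. For $q\in\mathcal Q$, let $r$ be the product of its prime factors. For $j\mid r$, obtain $q_j$ from $q$ by replacing $\nu_p(q)$ with $\lfloor\nu_p(q)/2\rfloor$ for each $p\mid j$. Put $D_qf=\sum_{j\mid r}\mu(j)f(q_j)$, where $\mu$ is the Möbius function.

Consider $f(x)=f_\Gamma(\gcd(xd,|\Gamma|))$. Then $D_qf=0$ unless $p^{\lfloor\nu_p(q)/2\rfloor+1}$ divides $|\Gamma|$ for every $p\mid q$. This forces $q\le Q^2$. Every power of a prime $p\le P$ that divides $|\Gamma|$ also divides $d$, so $\sum_{q\in\mathcal Q}D_qf$ telescopes to $f(0)$. The Decomposition Lemma therefore gives
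$$|a(0,1)-a(1,1)|\le\sum_{q\in\mathcal Q,\ 1<q\le Q^2}|D_qa(\cdot,1)|+o(1).\tag{2}$$

Fix $q$ in this sum and write $A(m)=D_qa(\cdot,m)$. We will show
$$|A(1)|\le\prod_{p\mid r}\frac4{(p-1)^6}+6Q^{-3}.\tag{3}$$
Each prime has $O(\log\log Q)=O(P^4)$ possible exponents in (2). So (3) bounds the sum in (2) by
$$\prod_{p>P}\Big(1+\frac{O(P^4)}{(p-1)^6}\Big)-1+\frac6Q=o(1),$$
which proves the lemma.

**High-order differences are small.** In the rest of the proof, $m$ and $l$ range over integers all of whose prime factors divide $r$. Define
$$(S_jA)(m)=A(jm),\qquad \nabla_m=\prod_{p\mid r}\prod_{i=1}^{\nu_p(m)}(1-p^{-i}S_p),\qquad \Delta_t(m)=(\nabla_mS_r^tA)(1).$$
Since $a\in[0,1]$ and $\prod_i(1+p^{-i})\le2$, we have $|\Delta_t(m)|\le\prod_{p\mid r}4$. We claim that
$$|\Delta_t(m)|\le Q^{-6}\qquad\text{for }Q<m\le Q^3,\ 0\le t\le5.\tag{4}$$

The function $m\mapsto|\mathrm{Hom}(G_m,\Gamma)|$ is an eigenfunction of $S_p$ with eigenvalue $|\Gamma/p\Gamma|$. For the groups $\Gamma$ that survive $D_q$, this eigenvalue is at least $p$ for all $p\mid r$. As $m>|\Gamma|$, it is at most $p^{\nu_p(m)}$ for some $p\mid r$. Hence $\nabla_m$ annihilates the structured part of $A$.

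For the other part, the coefficient of $S_p^i$ in $\prod_{i'}(1-p^{-i'}S_p)$ has absolute value at most $2p^{-i(i+1)/2}\le p^{-i^2/2}$ when $i\ge1$. So the coefficient of $S_j$ in $\nabla_m$ has absolute value at most $1/s(j)$. For $j\mid m$ we have $jr^t\le Q^{13}$ and
$$s(jr^t)=s(j)\,j^tr^{t^2/2}\le Q^{40}s(j).$$
There are at most $Q^3$ such $j$, and $D_q$ has at most $Q^2$ terms. Now (D2) gives (4).

**Descent.** From $\nabla_m-\nabla_{mp}=p^{-\nu_p(m)-1}S_p\nabla_m$ we get
$$\sum_{j\mid r}\mu(j)\Delta_t(mj)=\frac{\Delta_{t+1}(m)}{mr}.$$
Fix $m\le Q$, apply this identity at $ml$, and sum over $l\le Q/m$. On the left, all terms with argument at most $Q$ cancel, except $\Delta_t(m)$. The remaining terms number at most $Q^3$ and are covered by (4). Since $\sum_l1/(lr)\le\prod_{p\mid r}1/(p-1)$, we obtain
$$\max_{m\le Q}|\Delta_t(m)|\le\prod_{p\mid r}\frac1{p-1}\cdot\max_{m\le Q}|\Delta_{t+1}(m)|+Q^{-3}.$$
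Applying this for $t=0,\dots,5$ proves (3), because $A(1)=\Delta_0(1)$. ∎

## 3 Proof of Decomposition Lemma

### 3.1 Lattice Preliminaries

Write $\rho(y)=e^{-\pi|y|^2}$ and $\rho(\mathcal L)=\sum_{y\in\mathcal L}\rho(y)$. For a lattice $\mathcal L$, Poisson summation gives $\rho(\mathcal L+y)\le\rho(\mathcal L)$. Consequently, for every subspace $E$,
$$\rho(\mathcal L)\le\rho(\mathcal L\cap E)\,\rho(\mathcal L/E),\tag{5}$$
where $\mathcal L/E$ is the projection of $\mathcal L$ to $E^\perp$. Call $\mathcal L$ *thin* if $\rho(\mathcal L/E)\le3/2$ for some line $E$ through the origin. Sublattices of thin lattices are thin.

We use the theorem of Regev and Stephens-Davidowitz in the following rescaled form.

**Theorem 8 (Reverse Minkowski [RS24]).** *Let $\tau=10(\log(n+1)+2)$, and let $\mathcal L$ be a lattice of rank at most $n+1$. If every sublattice $\Lambda\subseteq\mathcal L$ has $\det\Lambda\ge\tau^{\operatorname{rank}\Lambda}$, then $\rho(\mathcal L)\le3/2$.*

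For a finite abelian group $G$ and a homomorphism $\alpha\colon\mathbb Z\times G\to\mathbb T^n$, define
$$\mathcal L(\alpha)=\{(x/B,\,Hy)\in\mathbb R^{1+n}:\ y\equiv\alpha(x,g)\bmod\mathbb Z^n\text{ for some }(x,g)\in\mathbb Z\times G\},$$
$$T(\alpha)=\sum_{x,g}\ \sum_{y\equiv\alpha(x,g)}\rho(x/B,Hy)=|\ker\alpha|_G|\cdot\rho(\mathcal L(\alpha)).$$
By (B1), for all $\vartheta\in\mathbb T^n$,
$$\sum_{|x|\le B}\sum_{g\in G}\prod_{i=1}^n\hat\gamma(\vartheta_i+\alpha_i(x,g))\le e^\pi\,T(\alpha).\tag{6}$$
The following estimate is proved in §3.6. Here $\mathrm{sub}(G)$ is the number of subgroups of $G$.

**Lemma 9 (Lattice Bound).** *Let $|G|\le Q^{26}$, and let $\alpha\colon\mathbb Z\times G\to\mathbb T^n$ be Haar random. Let $\mathcal E$ be the event that $T(\alpha)>3|G|$ and $\mathcal L(\alpha)$ is not thin. Then*
$$\mathbb E[T(\alpha)^n\mathbf 1_{\mathcal E}]\le\mathrm{sub}(G)\,(H\sqrt n)^{-n}P^{-12n}.$$

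We also use that $\mathbb F_p^\nu$ has at most $p^{i(\nu-i+1)}$ subspaces of codimension $i$. In particular, $\mathrm{sub}(G_m\times G_m)\le m^3s(m)^2$.

### 3.2 Proof Outline

Fix $q\le Q^2$ and a rough $m\le Q^{13}$, and let $G=G_m$. A *frequency* is a homomorphism $\alpha\colon\mathbb Z\times G\to\mathbb T^{n+1}$, written $\alpha(x,g)=x\theta+\chi(g)$. A prime, as in $\alpha',\theta',\chi'$, means that coordinate $0$ is omitted.

Let $N_j$ be the $j$th column of $N$, and put $\tilde F(\theta)=\sum_vF(v,U,M)e(-\theta\cdot v)$. For a weight $\psi$ on frequencies, define
$$\mathcal I(\psi)=\sum_\chi\int\psi(\alpha)\ \mathbb E\Big[\mathbf 1_{\pi\text{ good}}\,\tilde F(\theta)\ e\Big(w\theta_0+\sum_jN_j\cdot\alpha(b_j,\pi_j)\Big)\Big]d\theta .$$
By orthogonality of characters, $a(q,m)=\mathcal I(1)$.

**Choosing the decomposition.** Call $\alpha$

- *minor* if $\theta_0\notin\mathfrak M$, or $|\chi_0(G)|>L$, or $T(\alpha')\le Bm/L$;
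- *degenerate* if it is not minor and $\mathcal L(\alpha')$ is not thin;
- *major* otherwise.

Set $\varepsilon_i=2L/B$ for $i\ge1$. We claim that for each major $\alpha=(\theta,\chi)$ there is a frequency $\alpha^*=(\theta^*,\chi)$ whose image has order at most $Q$, with $\|\theta_i-\theta_i^*\|\le\varepsilon_i$ for all $i$.

To see this, note that $\mathcal L(\alpha')$ is thin and has Gaussian mass exceeding $B|\chi'(G)|/L$. By (5) and the bound $\rho(\mathbb Zz)\le1+1/|z|$, it contains a nonzero vector $(x/B,Hy)$ of length at most $2L/(B|\chi'(G)|)$. We have $x\ne0$, since otherwise $y\in m^{-1}\mathbb Z^n$ and the length is at least $1/m$.

The homomorphism $(\theta'-y/x,\chi')$ then has image of order at most $|x||\chi'(G)|\le2L$. In coordinate $0$, rounding $\theta_0\in\mathfrak M$ gives an image of order at most $L^2$. As $2L^3\le Q$, the claim follows.

Fix a smooth even $\varphi\colon\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
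$$\psi_{\rm maj}(\theta,\chi)=\sum_{\theta^*}\prod_{i=0}^n\varphi\big(\|\theta_i-\theta_i^*\|/\varepsilon_i\big),$$
where the sum is over $\theta^*$ such that $(\theta^*,\chi)$ has image of order at most $Q$. Distinct $\theta^*$ differ by at least $Q^{-2}$ in some coordinate, so the summands have disjoint supports. By the claim,
$$1=\psi_{\rm maj}+\psi_{\min}+\psi_{\deg},$$
where the last two weights take values in $[0,1]$ and are supported on minor and degenerate frequencies, respectively.

**Verifying (D1) and (D2).** Both follow at once from the next three lemmas.

**Lemma 10 (Minor Arc Bound).** $|\mathcal I(\psi_{\min})|\le L^{-n/4}$.

**Lemma 11 (Degenerate Arc Bound).** $|\mathcal I(\psi_{\deg})|\le P^{-n}s(m)$.

**Lemma 12 (Major Arc Formula).** *There is a single function $a_{\rm str}$ of the form (D1) such that $|\mathcal I(\psi_{\rm maj})-a_{\rm str}(q,m)|\le Q^{-52}s(m)$ for all $q,m$ as above.*

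### 3.3 Proof of Minor Arc Bound

Expand $\tilde F$ as a Fourier integral in $(U,M)$ and average over $(U,M)$. This bounds $|\mathcal I(\psi_{\min})|$ by $\|F\|_A$ times the supremum, over $\theta$ and all shifts $\vartheta$, of
$$\sum_{\chi:\ \alpha\text{ minor}}\mathbb E_{b,\pi}\Big[\mathbf 1_{\pi\text{ good}}\prod_{j=1}^n\Big(\big|\hat\lambda\big(\vartheta_{0j}+\alpha_0(b_j,\pi_j)c\big)\big|\prod_{i=1}^n\hat\gamma\big(\vartheta_{ij}+\alpha_i(b_j,\pi_j)\big)\Big)\Big].$$

Condition on $(b_j,\pi_j)$ for $j\le n/2$. These values determine whether $\pi$ is good. If it is, then by (B1) at most one $\chi$ makes all factors with $j\le n/2$ nonzero.

For that $\chi$, the remaining factors are independent, and each has mean at most $C/L$:

- If $\theta_0\notin\mathfrak M$, fix $\pi_j$ and use the Row Lemma.
- If $|\chi_0(G)|>L$, fix $b_j$. Since $2\delta_0<1/m$, at most one value of $\chi_0(\pi_j)$ gives a nonzero factor.
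- If $T(\alpha')\le Bm/L$, use (6).

Hence $|\mathcal I(\psi_{\min})|\le L^{n/5}(C/L)^{n/2}\le L^{-n/4}$. ∎

### 3.4 Proof of Degenerate Arc Bound

Write $\mathcal I(\psi_{\deg})=\sum_{\chi_0}\mathbb E_{U,M}\int\tilde F(\theta)f_{\chi_0}(\theta)\,d\theta$, where
$$f_{\chi_0}(\theta)=\sum_{\chi'}\psi_{\deg}(\alpha)\ \mathbb E_{b,\pi,w}\Big[\mathbf 1_{\pi\text{ good}}\ e\Big(w\theta_0+\sum_jN_j\cdot\alpha(b_j,\pi_j)\Big)\Big].$$
We will apply Cauchy–Schwarz. Since $F$ is supported in $3\mathcal B$, Parseval's identity gives
$$\int|\tilde F|^2\le7WB^2\,(CH\ell^2B\sqrt n)^n .$$

Next, expand $\mathbb E_{U,M}|f_{\chi_0}(\theta)|^2$ as a sum over pairs $\chi',\chi''$. Bound the factor coming from $U$ by $1$. The factors coming from $M$ are nonnegative, so we may discard the phases and the goodness conditions. This is the Hardy–Littlewood majorant argument. The columns are now independent, and (6) gives
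$$\mathbb E_{U,M}|f_{\chi_0}(\theta)|^2\le\sum_{\chi',\chi''}\mathbf 1_{\alpha\text{ degenerate}}\Big(\frac{e^\pi T(\beta)}{Bm^2}\Big)^n,$$
where $\beta(x,g,g')=x\theta'+\chi'(g)-\chi''(g')$ is defined on $\mathbb Z\times G\times G$.

If $\alpha$ is degenerate, then $\theta_0\in\mathfrak M$, the lattice $\mathcal L(\beta)\supseteq\mathcal L(\alpha')$ is not thin, and $T(\beta)\ge T(\alpha')>3m^2$. The set $\mathfrak M$ has measure at most $2L\varepsilon_0$, and there are $m^{2n}$ pairs $\chi',\chi''$. So the Lattice Bound for $G\times G$ yields
$$\mathbb E\int|f_{\chi_0}|^2\le2L\varepsilon_0\,(e^\pi/B)^n\,m^3s(m)^2\,(H\sqrt n)^{-n}P^{-12n}.$$
Multiplying the two estimates and summing over the $m$ choices of $\chi_0$, we get
$$|\mathcal I(\psi_{\deg})|^2\le m^5B^2(C\ell^2)^nP^{-12n}s(m)^2\le P^{-2n}s(m)^2.\qquad∎$$

### 3.5 Proof of Major Arc Formula

Let $\Phi(y)=\prod_{i=0}^n\int_{\mathbb R}\varphi(t/\varepsilon_i)e(ty_i)\,dt$. This is a product of rescalings of one Schwartz function. So for every $j\le Q$, every coset $\mathcal C$ of $j\mathbb Z^{n+1}$, and every $y'$,
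$$j^{n+1}\sum_{y\in\mathcal C}|\Phi(y)|\le C^n,\qquad j^{n+1}\sum_{y\in\mathcal C}|\Phi(y+y')-\Phi(y)|\le C^n\sum_i\varepsilon_i|y'_i|.\tag{7}$$

**Grouping by kernel.** Group the centres $\alpha^*$ according to their kernels. For a given kernel, let $\kappa\colon\mathbb Z\times G\to\Gamma$ be the quotient map, so $|\Gamma|\le Q$. The centres with this kernel are the maps $\iota\circ\kappa$ with $\iota\colon\Gamma\to\mathbb T^{n+1}$ injective. Put $z=\kappa(1,0)$ and $\sigma_j=\kappa(b_j,\pi_j)$. Integrating over $\theta$ shows that these centres contribute
$$\mathbb E\Big[\mathbf 1_{\pi\text{ good}}\sum_vF(v,U,M)\ \Phi(v-Nb-w\mathbf e_0)\ \mathcal R\big((w\mathbf e_0-v)z+N\sigma\big)\Big].\tag{8}$$
Here, for $\xi\in\Gamma^{n+1}$,
$$\mathcal R(\xi)=\sum_{\iota\text{ injective}}e\Big(\sum_i\iota_i(\xi_i)\Big)=\sum_{\Gamma'\le\Gamma}\mu(\Gamma')\,|\Gamma/\Gamma'|^{n+1}\,\mathbf 1[\xi\in(\Gamma')^{n+1}],$$
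and $\mu$ is the Möbius function of the subgroup lattice. Recall that $\mu$ is multiplicative over primes, equals $(-1)^ip^{i(i-1)/2}$ on $(\mathbb Z/p)^i$, and vanishes on all other $p$-groups. If $\Gamma$ has $p$-rank $r_p$, the $q$-binomial theorem gives
$$\bar\mu(\Gamma):=\sum_{\Gamma'\le\Gamma}|\mu(\Gamma')|=\prod_p\prod_{i<r_p}(1+p^i)\le|\Gamma|\prod_pp^{r_p(r_p-1)/2}.$$

**Size of one contribution.** Call $\sigma\in\Gamma^n$ *admissible* if it is good modulo $\langle z\rangle$. This holds whenever $\pi$ is good.

Fix $\Gamma'$. Let $j$ be the order of $z$ modulo $\Gamma'$, and let $\Gamma''=\Gamma/(\Gamma'+\langle z\rangle)$, so that $|\Gamma/\Gamma'|=j|\Gamma''|$. The indicator belonging to $\Gamma'$ in (8) fixes $v$ modulo $j$ and forces $N\sigma=0$ in $(\Gamma'')^{n+1}$. For admissible $\sigma$, this last event has probability $|\Gamma''|^{-(n+1)}$, by (1).

Hence, for fixed $b$, $w$ and admissible $\sigma$, the expectation over $(U,M)$ in (8) has absolute value at most $C^n\bar\mu(\Gamma)$, by (7). The same argument bounds the effect of shifting the argument of $\Phi$. Since it conditions each row of $N$ on an event of probability at least $1/Q$, it increases $\mathbb E|N_{ij}|$ by a factor of at most $Q$.

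**Removing the dependence on $G$.** Make the following changes to (8). Each error is stated in units of $C^n\bar\mu(\Gamma)$.

1. Delete $w\mathbf e_0$ from the argument of $\Phi$. As $w\le W$, the error is $B^{-1/4}$.
2. Replace "$\pi$ good" by "$\sigma$ admissible". Every nonzero character of $G$ has order exceeding $P$, so the error is $\mathbb P[\pi\text{ not good}]\le m(4\delta+1/P)^{\lfloor n/2\rfloor}\le P^{-n/3}$.
3. Replace $b$ by $b+b'$, with $b'$ uniform in $[|\Gamma|]^n$. The error is $nQ/B$. Now $\sigma$ is uniform in $\Gamma^n$ and independent of $b$.
4. Delete $Nb'$ from the argument of $\Phi$. The error is $nQ^2(WL\varepsilon_0+nL\varepsilon_1)$.
5. Replace $wz$ by a uniform element of $\langle qdz\rangle$. The error is $Q/B$.

The total error is at most $Q^{-120}\bar\mu(\Gamma)$. The resulting expression, which we call $f_{\Gamma,z}$, depends only on the isomorphism type of $(\Gamma,z)$ and on $\gcd(qd,\operatorname{ord}z)$.

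**Summing the errors.** A kernel is determined by the order of $z$, the subgroup $G'=\{g:\kappa(0,g)\in\langle z\rangle\}$, and the induced map $G'\to\langle z\rangle$. So each $G'$ accounts for at most $Qm$ kernels.

Write $\nu_p=\nu_p(m)$, and let $i_p$ be the $p$-rank of $G/G'\cong\Gamma/\langle z\rangle$. Then $r_p\le i_p+1$, so $\bar\mu(\Gamma)\le Qm\prod_pp^{i_p^2/2}$. There are at most $m$ sequences $(i_p)$, each arising from at most $m\prod_pp^{i_p(\nu_p-i_p)}$ subgroups $G'$. Since $i(\nu-i)+i^2/2\le\nu^2/2$,
$$\sum_{\text{kernels}}\bar\mu(\Gamma)\le Q^2m^4s(m)\le Q^{54}s(m).$$
The errors therefore add up to at most $Q^{-52}s(m)$.

**Summing the main terms.** The number of kernels of type $(\Gamma,z)$ is
$$\frac{|\{\phi\in\mathrm{Hom}(G,\Gamma):\ \phi(G)+\langle z\rangle=\Gamma\}|}{|\mathrm{Aut}(\Gamma,z)|}.$$
By inclusion–exclusion, this is a linear combination of the numbers $|\mathrm{Hom}(G,\Gamma')|$ with $z\in\Gamma'\le\Gamma$. Its coefficients do not depend on $G$. For such $\Gamma'$, the number $\gcd(qd,|\Gamma'|)$ determines $\gcd(qd,\operatorname{ord}z)$. So the sum of $f_{\Gamma,z}$ over all kernels has the form (D1). ∎

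### 3.6 Proof of Lattice Bound

Write $\alpha(x,g)=x\theta+\chi(g)$ and $\mathcal L=\mathcal L(\alpha)$, and assume that $\mathcal E$ holds.

**A dense sublattice.** Following the use of the canonical filtration in [RS24], choose $\Lambda\subseteq\mathcal L$ to maximise $\tau^{\operatorname{rank}\Lambda}/\det\Lambda$. Let $E$ be its span and $r$ its rank. Then $\Lambda=\mathcal L\cap E$.

By maximality, both $\mathcal L/E$ and $\tau^2\Lambda^*$ satisfy the hypothesis of Theorem 8. For the latter, recall that a primitive sublattice of $\Lambda^*$ has determinant $\det\Lambda'/\det\Lambda$, where $\Lambda'\subseteq\Lambda$ is its annihilator. So (5) and Poisson summation give
$$\rho(\mathcal L)\le\tfrac32\rho(\Lambda)\le\tfrac32\rho(\tau^{-2}\Lambda)\le\frac{3\tau^{2r}}{\det\Lambda}.$$

The lattice $\Lambda$ does not lie in $\{0\}\times\mathbb R^n$, for otherwise $T(\alpha)\le\frac32|G|\rho(H\mathbb Z^n)\le3|G|$. Also $r\ge2$, because $\mathcal L$ is not thin. Thus $\Lambda_0=\Lambda\cap(\{0\}\times\mathbb R^n)$ spans $\{0\}\times V$ for a rational subspace $V$ of dimension $i=r-1\ge1$.

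Let $D_V=\det(V\cap\mathbb Z^n)$ and $G'=\{g:\chi(g)\in V+\mathbb Z^n\}$. Then $\det\Lambda_0=H^iD_V|\ker\chi|/|G'|$. Complete $\Lambda_0$ to $\Lambda$ with a vector $(x/B,Hy)$, where $x\ge1$ and $y\equiv x\theta+\chi(g)$. If $y^\perp$ is the projection of $y$ to $V^\perp$, then
$$\det\Lambda/\det\Lambda_0=\eta:=\big((x/B)^2+H^2|y^\perp|^2\big)^{1/2}.$$
Maximality gives $\eta\le\tau$ and $\det\Lambda\le\tau^{i+1}$. Hence $x\le\tau B$ and $D_V\le\tau B|G|\le B^2$. Moreover,
$$T(\alpha)\le\frac{3\tau^{4i}\,|G'|}{H^iD_V\,\eta}.\tag{9}$$

**A union bound.** We sum the $n$th power of (9) over all possible $(i,V,G',x,g)$, and over $y$ modulo $V\cap\mathbb Z^n$. The probability that $\chi(G')\subseteq V+\mathbb Z^n$ is $|G'|^{-(n-i)}$. For fixed $\chi$, the point $x\theta+\chi(g)$ is uniform in $\mathbb T^n$. Therefore
$$\mathbb E_\theta\sum_y\eta^{-n}=D_V\int_{V^\perp}\big((x/B)^2+H^2|y|^2\big)^{-n/2}dy\le D_V\,(nHB)^i\Big(\frac C{H\sqrt n}\Big)^n .$$
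Here we used $\int_{\mathbb R^{n-i}}(1+|y|^2)^{-n/2}dy=\pi^{(n-i)/2}\,\Gamma(i/2)/\Gamma(n/2)$, with Euler's gamma function.

It remains to count the subspaces with $D\le D_V<2D$. We need a version of Schmidt's count [Sch68] with controlled dependence on the dimension. Choose $i$ coordinates on which a basis of $V\cap\mathbb Z^n$ has its largest minor, of absolute value $D'\le D_V$.

The projection to these coordinates is a sublattice of $\mathbb Z^i$ of index $D'$. There are at most $(D')^i$ such sublattices, as one sees by descending one prime index at a time. Every other coordinate is given by a vector of the dual lattice, which lies in $[-1,1]^i$ by Cramer's rule. There are at most $3^iD'$ such vectors. So the number of subspaces is at most
$$2^n(2D)^{i+1}(3^i\cdot2D)^{n-i}\le C^{in}D^{n+1}.$$
Summing over dyadic $D\le B^2$ gives $\sum_VD_V^{1-n}\le C^{in}B^4$.

There are at most $\tau B|G|$ pairs $(x,g)$. Collecting all factors, we obtain
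$$\mathbb E[T(\alpha)^n\mathbf 1_{\mathcal E}]\le\mathrm{sub}(G)\,(H\sqrt n)^{-n}\sum_{i\ge1}\Big(\big(C\tau^4/H\big)^nB^8\Big)^i .$$
Since $\tau=O(P^4)$, $H=P^{30}$, and $B^{100}\le P^n$, the sum is at most $P^{-12n}$. ∎

### 3.7 Proof of Row Lemma

We use a standard spacing estimate.

**Claim 13.** *Let $X\ge J\ge1$ be integers. Suppose $\|jt\|\ge\sigma$ for all $j\in[J]$, where $0<\sigma\le1/X$. Then for all $y$ and all $0<\varepsilon\le1/2$,*
$$\mathbb P_{x\in[X]}\big[\|y+xt\|\le\varepsilon\big]\le\frac2J+\frac{12J\varepsilon}{X\sigma}.$$

*Proof.* If $\|jt\|>2\varepsilon$ for all $j\in[J]$, then solutions are more than $J$ apart. Otherwise, take $j\in[J]$ with $\sigma'=\|jt\|\le2\varepsilon$. Along a residue class modulo $j$, the point $y+xt$ moves in steps of length $\sigma'$. It passes the target interval at most $X\sigma'/j+2$ times, giving at most $4\varepsilon/\sigma'$ solutions each time. Now sum over the $j$ classes. ∎

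If $k\ge\log n$, the Row Lemma follows from (B1) and Claim 13 with $(X,J,\sigma,\varepsilon)=(B,L,\varepsilon_0,1/W)$. So assume $k<\log n$. Let $\mathcal T$ be the set of $t$ with $\|jt\|>\varepsilon_0$ for all $j\in[B]$.

**Case $t\notin\mathcal T\cup\mathfrak M$.** Here $t$ is within $\varepsilon_0$ of a reduced fraction with denominator $j\in(L,B]$. Suppose that $x$ and $x'$ both give nonzero terms. By (B1), $\|(x-x')t\|<1/(2B)$, which forces $j\mid x-x'$. So the average is at most $2/L$, for any $c$.

**Case $t\in\mathcal T$.** Choose $c_1,\dots,c_h\in[W]$ uniformly and independently. Call an index $i$ *dependent* for $t$ if
$$\Big\|t\sum_{j=1}^ix_jc_j\Big\|\le3B^{-1/2}\quad\text{for some integers }|x_j|<R\text{ with }x_i\ne0 .$$
Apply Claim 13 to $x_it$, with $X=W$, $J=\lfloor B^{1/8}\rfloor$, and $\sigma=\varepsilon_0$. Given $c_1,\dots,c_{i-1}$, the index $i$ is dependent with probability at most $(2R)^h\cdot O(B^{-1/8})\le B^{-1/10}$. So at least $h/2$ indices are dependent with probability at most $2^hB^{-h/20}$.

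Take a $1/(WB)$-net inside $\mathcal T$ of size at most $WB\le B^P$. Since $P=o(h)$, we can fix $c$ so that every net point has fewer than $h/2$ dependent indices.

Now take any $t\in\mathcal T$ and a nearest net point. Let $y,y'$ be independent and uniform in $[R]^h$, and put $\phi=t\sum_{i=1}^hc_i(y_i-y_i')$. Fix $y'$ and the dependent coordinates of $y$. At most one choice of the other coordinates gives $\|\phi\|\le B^{-1/2}$, since subtracting two choices would exhibit another dependent index. Dropping coordinate $0$ of $\lambda$ and applying Cauchy–Schwarz, we get
$$\big(\mathbb E_x|\hat\lambda(\vartheta+xtc)|\big)^2\le\mathbb E_{y,y'}\big|\mathbb E_{x\in[B]}e(x\phi)\big|\le R^{-h/2}+B^{-1/2}\le2L^{-2}.\qquad∎$$

## 4 Communication Lower Bounds

### 4.1 Encoding Long Entries

**Lemma 14.** *Suppose Alice holds $X\in\mathcal B$ and Bob holds $Y\in2\mathcal B$, with $X+Y=(v,U,M)$. Without communication, they can produce an input to $\mathrm{Sing}_{O(n),k}$ whose sum has the same corank as $(v\mid N)$.*

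*Proof.* View $(v\mid N)$ as a homogeneous linear system in $x_0,\dots,x_n$. We add variables, each with one new equation, so that the new equations determine the new variables uniquely from $x$. This preserves the corank. Each player expands their own share of every coefficient in digits.

We use three devices.

- *Signs.* For each variable $y$, add a variable equal to $-y$. This removes negative coefficients.
- *Powers.* Adding the variables $2^{ki}y$ for $i<j$ lets us use $y$ with $jk$-bit coefficients in all equations. The public coefficient $2^k$ is shared as $(2^k-1)+1$.
- *Horner's rule.* One linear form with $jk$-bit coefficients costs $j$ new variables.

The entries of $M$ have $O(k)$ bits, and $v_1,\dots,v_n$ have $O(nk)$ bits. So rows $1,\dots,n$ cost $O(n)$ variables, using powers. If $k\ge\log n$, the entries of row $0$ have $O(Pn\log P)=O(nk)$ bits, and Horner's rule finishes the proof.

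Suppose $k<\log n$. First compute $y_i=\sum_jU_{ji}x_j$ by Horner's rule. This costs $O(n)$ variables for $i=0$ and $O(n/\ell)$ for each $i\in[\ell]$. Row $0$ is now the form $v_0x_0+y_0+\sum_{i\ge1}c_iy_i$. It has $\ell+2$ variables, and its coefficients have $o(n\log n)$ bits.

Let $D=2^\ell$. Expand this form as $\sum_{j<D}D^jz_j$, where the coefficients of each form $z_j$ are base-$D$ digits. Using powers, the $z_j$ cost $O(D+\ell^2)$ variables.

To multiply by $D$ cheaply, we use a Hadamard matrix, in the spirit of [AV97]. Let $S$ be the $D\times D$ Sylvester matrix, which has entries $\pm1$ and satisfies $S^2=DI$. Add vectors of variables $f,f'$ with
$$f'=Sf,\qquad f_j=z_j+(Sf')_{j+1}\quad(j<D-1),\qquad f_{D-1}=z_{D-1}.$$
These equations have a unique solution, in which $f_0=\sum_jD^jz_j$. Row $0$ becomes $f_0=0$. ∎

### 4.2 Interactive Protocols

**Fact 15 ([LS09]).** *The acceptance probability of a $t$-qubit protocol with shared entanglement can be written as $\langle\mathbf a_X,\mathbf b_Y\rangle$, with vectors of norm $2^{O(t)}$.*

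*Proof of Theorem 1.* Take a protocol of cost $t$ and error $1/3$ that accepts singular inputs, and compose it with Lemma 14. Define
$$F(Z)=\frac1{|\mathcal B|}\sum_{\substack{X\in\mathcal B,\ Y\in2\mathcal B\\ X+Y=Z}}\langle\mathbf a_X,\mathbf b_Y\rangle .$$
Then $F$ takes values in $[0,1]$ and is supported in $3\mathcal B$. For $Z\in\mathcal B$, it is the acceptance probability on a random sharing of $Z$. Since $F$ is a sum of convolutions, Parseval's identity and Cauchy–Schwarz give
$$\|F\|_A\le2^{O(t)}\sqrt{|2\mathcal B|/|\mathcal B|}=2^{O(t+n^2)}.$$

The atoms of $\gamma$ have mass at most $2\delta$. So a row of $M$ lies in a given subspace of codimension $j$ with probability at most $(2\delta)^j$, and hence $\det M\ne0$ with probability $1-o(1)$. In that case $(v\mid N)$ has corank $1$ under $\mathcal D_0$ and corank $0$ under $\mathcal D_1$. Thus
$$\mathbb E_{\mathcal D_0}F-\mathbb E_{\mathcal D_1}F\ge1/3-o(1).$$
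The Shift Lemma now forces $\|F\|_A>L^{n/5}$. Since $P\to\infty$, we conclude that $t=\Omega(n^2\log P)=\Omega(n^2\log(k+\log n))$. ∎

*Proof of Corollary 2.* For $k'\ge k$, the device of powers reduces $\mathrm{Sing}_{n',k'}$ to $\mathrm{Sing}_{O(n'k'/k),k}$. Apply Theorem 1 with $k'=\lceil\log\log n\rceil$ and $n'=\Theta(nk/k')$. ∎

### 4.3 One-Way Protocols

*Proof of Theorem 3.* For the upper bound, use either the trivial protocol or Leighton's. For the lower bound, Theorem 1 covers $k\ge n$. By monotonicity in $k$ and the reduction just described, we may assume $k_0\le k\le\log n$, where $k_0$ is a large constant. We now reset the parameters to
$$H=2^k,\qquad P=\lfloor\sqrt H\rfloor,\qquad d=P!,\qquad B=2^n .$$

Alice receives a uniform $M\in\{0,\dots,H-1\}^{n\times n}$. Bob receives uniform $i\in[n]$ and $b\in[B]^n$, together with $z=(Mb)_i+w$, where $w$ is uniform in $\{0,d\}$. The system
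$$x=bx_0,\qquad y=Mx,\qquad y_i=zx_0$$
is singular exactly when $w=0$. Using powers of $x_0$, it becomes an input to $\mathrm{Sing}_{O(n),k}$.

Consider a deterministic one-way protocol of cost at most $10^{-4}n^2k$. Let $f$ be the law of row $i$ given Alice's message. Its average relative entropy from uniform is at most $10^{-4}nk$, because the rows are independent.

Delete the atoms of $f$ that exceed $H^{-n}P^{n/2}$. If their total mass is $\zeta$, the relative entropy is at least $\zeta\cdot\frac n2\log P-1$. So the deleted mass is at most $0.01$ on average.

Let $g_b$ be the image of the remaining measure $f$ under $x\mapsto x\cdot b$. By Cauchy–Schwarz and Parseval's identity,
$$\mathbb E_b\|g_b-g_b(\cdot+d)\|_1^2\le2nHB\int_{\mathbb T}|1-e(td)|^2\ \mathbb E_b|\hat f(tb)|^2\,dt .$$

The points $t$ with $\|jt\|\le2P/B$ for some $j\in[P]$ have measure at most $4P^2/B$. At these points $|1-e(td)|=O(Pd/B)$. Since $d=2^{o(n)}$, they contribute $o(1)$.

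For any other $t$, the integers $j$ with $\|jt\|\le P/B$ are more than $P$ apart. All other $j$ satisfy $|\mathbb E_{x\in[B]}e(xjt)|\le1/P$. Expanding the square gives
$$\mathbb E_b|\hat f(tb)|^2\le\max f\cdot\Big(\sum_{|j|<H}|\mathbb E_{x\in[B]}e(xjt)|\Big)^n\le(C/\sqrt P)^n .$$
For large $k_0$, these points also contribute $o(1)$.

Bob's views for $w=0$ and $w=d$ are therefore within total variation distance $0.01+o(1)$. So the protocol errs with probability greater than $1/3$, and Yao's principle gives the lower bound $\Omega(n^2k)$. ∎
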